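\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Discrete $q$-Freud II polynomials by comparison of weights]{Asymptotics of discrete $q$-Freud $\mathrm{II}$ orthogonal polynomials from a comparison of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joshi and Lasic Latimer found the large-degree behaviour of the discrete $q$-Freud II polynomials throughout the complex plane by analysing a Riemann-Hilbert problem. We give a short elementary proof of their result. A comparison with a discrete Stieltjes-Wigert weight determines the norms, and the three term recurrence then controls every coefficient of the polynomials. The argument yields product formulas for the near-field limit and for all the constants. It also shows that the rescaled recurrence coefficients fail to converge on a generic shifted lattice.
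\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A basic question about a family of orthogonal polynomials is how it behaves when the degree is large. For the classical $q$-orthogonal families the answer can be extracted from explicit formulas \cite{Ismail2005,LiWong}. For weights of Freud type one lacks such formulas, and the recurrence coefficients are solutions of discrete Painlev\'e equations \cite{BSV,IM}.

This paper concerns the polynomials orthogonal with respect to $1/(-x^4;q^4)_\infty$ on the lattice $\pm q^j$, $j\in\mathbb{Z}$. Their asymptotics were obtained in \cite{JL} from a Riemann-Hilbert problem (RHP). We derive the same results, with the same error terms, from the extremal property of orthogonal polynomials and their recurrence relation.

\subsection{Notation}
We fix $0<q<1$. The letter $C$, and the constants implied by $O(\cdot)$, depend only on $q$ unless we say otherwise. Congruences are modulo $2$. We write
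\[
(x;q)_N=\prod_{j=0}^{N-1}(1-xq^j),\qquad v_N=\frac{1}{(q;q)_N}\qquad(0\le N\le\infty),
\]
and $(x_1,\dots,x_r;q)_\infty=(x_1;q)_\infty\cdots(x_r;q)_\infty$. The Gaussian coefficients $\qbin{N}{j}=v_jv_{N-j}/v_N$ lie between $0$ and $v_\infty$. We need three classical identities \cite[Appendix II]{GR}:
\begin{align}
(x;q)_N&=\sum_{j=0}^N\qbin{N}{j}q^{\binom j2}(-x)^j,\label{binomial}\\
(x;q)_\infty&=\sum_{j\ge0}v_jq^{\binom j2}(-x)^j,\label{euler}\\
(q,x,q/x;q)_\infty&=\sum_{j\in\mathbb{Z}}q^{\binom j2}(-x)^j.\label{jacobi}
\end{align}
For a series $f(z)=\sum_k f_kz^k$ we put $f^*(z)=\sum_k|f_k|\,|z|^k$.

\begin{definition}
Let $w(x)=1/(-x^4;q^4)_\infty$. For $q<c\le1$ and a polynomial $f$, set
\begin{equation}\label{functional}
\cL_c[f]=\int_{-\infty}^\infty f(cx)w(cx)\,d_qx=\sum_{j\in\mathbb{Z}}q^jw(cq^j)\bigl(f(cq^j)+f(-cq^j)\bigr).
\end{equation}
The discrete $q$-Freud II polynomials $P_n^{(c)}$ are the monic orthogonal polynomials of $\cL_c$, and $\gamma_n^{(c)}=\cL_c[(P_n^{(c)})^2]$. We omit $c$ when $c=1$.
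\end{definition}

We use the following standard facts \cite[Chapter III]{Szego}, valid for every $c$. The polynomial $P_n$ has the parity of $n$ and has only real zeros. It minimises $\cL[Q^2]$ among real monic polynomials $Q$ of degree $n$. It satisfies
\begin{equation}\label{recurrence}
P_{n+1}(x)=xP_n(x)-\alpha_nP_{n-1}(x),\qquad \alpha_0=0,\quad\alpha_n=\gamma_n/\gamma_{n-1}\quad(n\ge1).
\end{equation}
We shall mostly work with $y_n=q^{n-1}\alpha_n$.

\subsection{Background}
Ismail and Mansour \cite{IM} studied the weight $w$ on the real line, where the recurrence coefficients satisfy the $q$-Painlev\'e equation
\begin{equation}\label{painleve}
\alpha_n(\alpha_{n+1}+q^{n-1}\alpha_n+q^{-2}\alpha_{n-1}-q^{2n-3}\alpha_{n+1}\alpha_n\alpha_{n-1})=(q^{-n}-1)q^{1-n}.
\end{equation}
They obtained asymptotic results under a regularity assumption on these coefficients. Ismail and Li \cite{IL} treated general recurrences whose coefficients have a prescribed exponential growth. They proved that the polynomials, rescaled near their largest zeros, converge locally uniformly to the Ramanujan function
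\[
A_q(x)=\sum_{j\ge0}v_jq^{j^2}(-x)^j.
\]

Joshi and Lasic Latimer \cite{JL} gave unconditional asymptotics for the lattice measure, with error terms, in two regions covering the plane. To our knowledge theirs is the only earlier proof. It transforms an RHP with infinitely many poles, solves two model RHPs through connection problems for several $q$-difference equations, matches the two solutions, and applies a small-norm theorem.

Our starting point is that $w$ dominates a theta weight $\omega$, whose moments on the lattice are those of the Stieltjes-Wigert problem. The extremal property then traps $\gamma_n$ between two explicit quantities with ratio $1+O(q^{n/2})$. After this, the coefficients of $P_n$ obey a slightly perturbed $q$-Pascal rule with positive terms, and one lemma about that rule gives both regions.

Several ingredients are borrowed. The function $\omega$ appears in the far-field RHP of \cite{JL}. Discrete measures with Stieltjes-Wigert moments are well known \cite{Christiansen}, and comparing weights through the extremal property is classical \cite{Szego}. Passing from the recurrence relation to the coefficients of the polynomials follows \cite{IL}; what we add there is an estimate uniform in both indices. A description by two regions was given for the Stieltjes-Wigert polynomials themselves in \cite{LiWong}. Lemma \ref{structure lemma} is a structure relation of the kind used in \cite{BSV,IM,JL}. No result of these research papers is assumed below.

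\subsection{Defining the limit functions}
\begin{definition}\label{limit def}
Let $\zeta=e^{i\pi/4}$ and
\[
E(z)=(-\zeta z,-\zeta^3z;q)_\infty=\prod_{j\ge0}\bigl(1+i\sqrt2\,q^jz-q^{2j}z^2\bigr).
\]
Define an even function $a$ and an odd function $b$ by
\[
E(z)=a(z)+\frac{i\sqrt2}{1-q}\,b(z).
\]
For $t\ne0$ define
\[
a_\infty(t)=A_q(qt^{-2}),\qquad b_\infty(t)=t^{-1}a_\infty(q^{-1/2}t).
\]
Finally, let
\[
A=\frac{(q^2;q^2)_\infty^2}{(-q^4;q^4)_\infty^2},\qquad
K_0=\frac{(q;q^2)_\infty}{(-q^2;q^4)_\infty},\qquad
K_1=\frac{(q^3;q^2)_\infty}{(-q^4;q^4)_\infty}.
\]
\end{definition}

The non-zero coefficients of each of $a,b,a_\infty,b_\infty$ alternate in sign (for $a$ and $b$ see Lemma \ref{identify lemma}). For these functions $f^*(z)=|f(i|z|)|$ is therefore the maximum of $|f|$ on the circle of radius $|z|$.

\subsection{Main results}
The first result is \cite[Theorem 1.5]{JL}, with the constants evaluated.

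\begin{theorem}\label{main 1}
Let $t=zq^{n/2}$. As $n\to\infty$ through even integers, the following hold uniformly in $z$. For $|z|\le q^{-n/4}$,
\begin{align*}
P_n(z)&=(-1)^{n/2}q^{-\frac n2(\frac n2-1)}\Bigl(K_0\,a(z)+O(q^{n/4})\,a^*(z)\Bigr),\\
P_{n-1}(z)&=(-1)^{n/2}q^{\frac n2(\frac n2-1)}\gamma_{n-1}\Bigl(-\frac{K_1}{A}\,b(z)+O(q^{n/4})\,b^*(z)\Bigr).
\end{align*}
For $|z|>q^{-n/4}$,
\begin{align*}
P_n(z)&=z^n\Bigl(a_\infty(t)+O(q^{n/4})\,a_\infty^*(t)\Bigr),\\
P_{n-1}(z)&=\frac qA\,q^{n(\frac n2-1)}\gamma_{n-1}z^n\Bigl(b_\infty(t)+O(q^{n/4})\,b_\infty^*(t)\Bigr).
\end{align*}
Moreover, fix $\delta>0$ and let $f$ be any of $a,b,a_\infty,b_\infty$. If the argument of $f$ is at distance at least $\delta|\xi|$ from every zero $\xi\neq0$ of $f$, then $f^*$ may be replaced by $f$. The error is then a relative error $O(q^{n/4})$, with a constant depending on $q$ and $\delta$.
\end{theorem}

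In \cite{JL} the four functions are specified by $q$-difference equations, and the constants by connection problems. Appendix \ref{appendix} checks that they agree with ours. That appendix only compares the statements and is not used in the proof.

The errors in \cite{JL} are written in relative form with no mention of zeros. Some restriction is unavoidable, as Remark \ref{zero remark} shows. The bound that the argument of \cite[Section 7]{JL} supplies at every point has $|a|+|b|$ or $|a_\infty|+|b_\infty|$ in place of $f^*$. By Lemma \ref{pair lemma}, Theorem \ref{main 1} contains this bound too.

The second result contains \cite[Theorem 1.6]{JL}, whose two constants turn out to be $A$ and $B=q/A$.

\begin{theorem}\label{main 2}
As $n\to\infty$ through all integers,
\[
\gamma_n=q^{-\binom n2}\bigl(A+O(q^{n/2})\bigr),\qquad \alpha_n=q^{-n}\bigl(q+O(q^{n/2})\bigr).
\]
\end{theorem}

The same tools apply to shifted lattices.

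\begin{theorem}\label{main 3}
Each sequence $\{\alpha_n^{(c)}\}_{n\ge1}$, $q<c\le1$, is a positive solution of Equation \eqref{painleve}, and infinitely many of these sequences are distinct. The sequences for $c=1$ and $c=q^{1/2}$ coincide. For every other $c$ the sequence $q^n\alpha_n^{(c)}$ does not converge, and $\alpha_n^{(c)}-\alpha_n^{(1)}$ is not bounded in modulus by any constant multiple of $|q^{1-n}-\alpha_n^{(1)}|$.
\end{theorem}

In particular the quotient of these two differences does not tend to zero, which is how we read \cite[Theorem 1.7]{JL}. The failure of convergence was suggested on numerical grounds in \cite[Section 9]{JL}.

\subsection{Outline}
Section \ref{norm section} computes the moments and estimates the norms. Section \ref{coefficient section} turns this into estimates for the coefficients of $P_n$. These are summed in Section \ref{near section} for the near field and in Section \ref{far section} for the far field. Theorems \ref{main 1} and \ref{main 2} are deduced in Section \ref{proof section}, and Theorem \ref{main 3} in Section \ref{shift section}.

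\section{Moments and norms}\label{norm section}
In this section we compare $w$ with the weight
\[
\omega(x)=\frac{1}{(-x^4,-q^4x^{-4};q^4)_\infty}.
\]
Clearly $0<\omega(x)\le w(x)$ for real $x\ne0$. Let $\cM_c$ be the functional obtained from Equation \eqref{functional} on replacing $w$ by $\omega$.

\begin{lemma}\label{moment lemma}
For $k\ge0$,
\[
\cM_c[x^{2k}]=M_k(c)\,q^{-\binom k2},\qquad \cL_c[x^{2k}]=M_k(c)\,q^{-\binom k2}\rho_k,
\]
where
\[
M_k(c)=2\omega(c)\sum_{l\in\mathbb{Z},\ l\equiv k}c^{2l}q^{\binom l2},\qquad
\rho_k=\sum_{r\ge0}\frac{q^{(2k+1)r}}{(q^4;q^4)_r}=1+O(q^{2k}).
\]
The number $M_k(c)$ depends on $k$ only through its parity, and $M_0(c)=M_1(c)$ exactly when $c\in\{1,q^{1/2}\}$. For $c=1$ the common value is $M=Av_\infty$.
\end{lemma}

\begin{proof}
From the product, $\omega(qx)=x^4\omega(x)$. Hence
\begin{equation}\label{omega shift}
\omega(q^jx)=q^{2j(j-1)}x^{4j}\omega(x),\qquad j\in\mathbb{Z},
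\end{equation}
and
\[
q^j(cq^j)^{2k}\omega(cq^j)=\omega(c)\,q^{-\binom k2}c^{2l}q^{\binom l2},\qquad l=2j+k.
\]
Summing over $j$ gives the moments of $\cM_c$. By Equations \eqref{euler} and \eqref{omega shift},
\[
w(x)=(-q^4x^{-4};q^4)_\infty\,\omega(x)=\sum_{r\ge0}\frac{\omega(q^{-r}x)}{(q^4;q^4)_r}.
\]
All terms are positive, and replacing $\omega(x)$ by $\omega(q^{-r}x)$ multiplies the moment of order $2k$ by $q^{(2k+1)r}$. This gives the moments of $\cL_c$. Finally, Equation \eqref{jacobi} shows that
\[
M_0(c)\mp M_1(c)=2\omega(c)\,(q,\pm c^2,\pm qc^{-2};q)_\infty .
\]
The difference vanishes exactly when $c^2\in q^{\mathbb{Z}}$. At $c=1$ the sum is $2Av_\infty$, because $2\omega(1)=(-q^4;q^4)_\infty^{-2}$ and $(q,-q;q)_\infty=(q^2;q^2)_\infty$.
\end{proof}

From now until Section \ref{shift section} we take $c=1$.

\begin{lemma}\label{norm lemma}
We have $q^{\binom n2}\gamma_n=A+O(q^{n/2})$, and hence $y_n=1+O(q^{n/2})$.
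\end{lemma}

\begin{proof}
Let $N=\lfloor n/2\rfloor$ and consider the symmetrised Stieltjes-Wigert polynomial
\[
S_n(x)=\sum_{j=0}^N(-1)^jq^{j(j+1-n)}\qbin{N}{j}x^{n-2j}.
\]
We use the identity
\begin{equation}\label{exponent}
j(j+1-n)-\binom{n-m-j}{2}=-\binom{n-m}{2}+\binom j2+(1-m)j.
\end{equation}
Together with Lemma \ref{moment lemma} and Equation \eqref{binomial}, it gives
\[
\cM[x^{n-2m}S_n]=Mq^{-\binom{n-m}{2}}(q^{1-m};q)_N,\qquad 0\le m\le N.
\]
This vanishes for $1\le m\le N$. So $S_n$ is the monic orthogonal polynomial of $\cM$, and the case $m=0$ gives
\[
q^{\binom n2}\cM[S_n^2]=M(q;q)_N=A+O(q^{n/2}).
\]
The inequality $\omega\le w$ and the extremal properties of $S_n$ and $P_n$ imply
\begin{equation}\label{sandwich}
\cM[S_n^2]\le\cM[P_n^2]\le\gamma_n\le\cL[S_n^2].
\end{equation}
It remains to compare the two ends. By Lemma \ref{moment lemma}, $|(\cL-\cM)[x^{2k}]|\le Cq^{2k-\binom k2}$. In the expansion of $S_n^2$, the term with indices $j,m$ has $k=n-j-m$, and
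\[
j(j+1-n)+m(m+1-n)+2k-\binom k2=-\binom n2+\frac n2+\frac{(j-m)^2}{2}+\frac{3k}{2}.
\]
Therefore
\[
q^{\binom n2}(\cL-\cM)[S_n^2]\le Cq^{n/2}\sum_{j,m=0}^Nq^{\frac32(n-j-m)}\le\frac{Cq^{n/2}}{(1-q^{3/2})^2}.
\]
This proves the first claim. The second follows because $y_n$ is the quotient of $q^{\binom n2}\gamma_n$ by $q^{\binom{n-1}2}\gamma_{n-1}$.
\end{proof}

\section{Transformation of the recurrence relation}\label{coefficient section}
Guided by the form of $S_n$, we write
\begin{equation}\label{coefficients}
P_n(z)=\sum_{k+2j=n}(-1)^jq^{j(j+1-n)}p_{k,j}\,z^k,
\end{equation}
with $p_{k,j}=0$ if $k<0$ or $j<0$. Then $p_{k,0}=1$ for $k\ge0$. Comparing coefficients in $P_n=zP_{n-1}-q^{2-n}y_{n-1}P_{n-2}$ gives
\begin{equation}\label{pascal}
p_{k,j}=q^jp_{k-1,j}+y_{k+2j-1}\,p_{k,j-1},\qquad k\ge0,\ j\ge1.
\end{equation}
If every $y_n$ were $1$, this would be the $q$-Pascal rule. The numbers $v_j$ satisfy the corresponding relation
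\begin{equation}\label{v relation}
v_j=q^jv_j+v_{j-1}.
\end{equation}

\begin{lemma}\label{coefficient lemma}
There are numbers $u_k$, bounded above and below by positive constants, such that
\begin{align}
|p_{k,j}-u_k|&\le Cq^{j}&&(k\ge0,\ j\in\mathbb{Z}),\label{u estimate}\\
|p_{k,j}-v_j|&\le Cq^{k/2}&&(j\ge0,\ k\in\mathbb{Z}).\label{v estimate}
\end{align}
Furthermore, $u_k\to v_\infty$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Induction on $k+2j$, using Equations \eqref{pascal} and \eqref{v relation}, gives
\[
\prod_{1\le m<k+2j}\min(1,y_m)\le p_{k,j}\le v_j\prod_{1\le m<k+2j}\max(1,y_m),\qquad k,j\ge0.
\]
By Lemma \ref{norm lemma}, these $p_{k,j}$ lie between two positive constants. Using that lemma again in Equation \eqref{pascal}, we find a constant $C_0$ with
\begin{equation}\label{perturbed}
|p_{k,j}-q^jp_{k-1,j}-p_{k,j-1}|\le C_0q^{j+k/2},\qquad k\ge0,\ j\ge1.
\end{equation}
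In particular $p_{k,j}-p_{k,j-1}=O(q^j)$ uniformly in $k$. Hence $u_k=\lim_{j\to\infty}p_{k,j}$ exists and Equation \eqref{u estimate} holds for $j\ge0$. For $j<0$ it holds because $u_k$ is bounded.

Next define $D_0=1$ and $(1-q^{j-1/2})D_j=D_{j-1}+C_0q^j$. Then
\[
v_j\le D_j\le\frac{1+C_0/(1-q)}{(q^{1/2};q)_\infty}.
\]
We claim that $|p_{k,j}-v_j|\le D_jq^{k/2}$. This is clear if $k<0$ or $j=0$. Otherwise, induction and Equations \eqref{v relation} and \eqref{perturbed} give
\[
|p_{k,j}-v_j|\le\bigl(q^{j-1/2}D_j+D_{j-1}+C_0q^j\bigr)q^{k/2}=D_jq^{k/2}.
\]
This proves Equation \eqref{v estimate}. Letting $j\to\infty$ in it gives $|u_k-v_\infty|\le Cq^{k/2}$.
\end{proof}

\section{Near-field asymptotics}\label{near section}
We first show that the normalised polynomials converge along each parity, and then identify the two limits. Put $\tau_k=k(k-2)/4$, so that $j(j+1-n)=\tau_k-\tau_n$ when $k+2j=n$. Equation \eqref{coefficients} becomes
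\[
Q_n(z):=(-1)^{\lfloor n/2\rfloor}q^{\tau_n}P_n(z)=\sum_{k\ge0,\ k\equiv n}(-1)^{\lfloor k/2\rfloor}q^{\tau_k}p_{k,(n-k)/2}\,z^k.
\]
For $\epsilon\in\{0,1\}$ define the entire function
\begin{equation}\label{f def}
f_\epsilon(z)=\sum_{k\ge0,\ k\equiv\epsilon}(-1)^{\lfloor k/2\rfloor}q^{\tau_k}u_k\,z^k.
\end{equation}

\begin{lemma}\label{near lemma}
For all $n\equiv\epsilon$ and all $z\in\mathbb{C}$,
\[
|Q_n(z)-f_\epsilon(z)|\le Cq^{n/2}(1+|z|)\,f_\epsilon^*(z).
\]
\end{lemma}

\begin{proof}
Let $T_k=q^{\tau_k}|z|^k$. By Equation \eqref{u estimate}, the left side is at most $Cq^{n/2}\sum_{k\equiv\epsilon}q^{-k/2}T_k$. For $k\ge2$,
\[
q^{-k/2}T_k=q^{-1}|z|\sqrt{T_kT_{k-2}}\le q^{-1}|z|\,(T_k+T_{k-2}).
\]
The sum is therefore at most $C(1+|z|)\sum_{k\equiv\epsilon}T_k$. Since the $u_k$ are bounded below, $\sum_{k\equiv\epsilon}T_k\le Cf_\epsilon^*(z)$.
\end{proof}

To identify $f_0$ and $f_1$ we use the equation $w(qx)=(1+x^4)w(x)$. The next lemma and its proof hold for every $c$.

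\begin{lemma}\label{structure lemma}
For $n\ge1$,
\begin{equation}\label{structure}
(1+z^4)P_{n-1}(qz)=(1-y_nz^2)P_{n-1}(z)+z(q^{n-1}z^2+r_n)P_n(z),
\end{equation}
where $r_n=(q^{-n}-1)/\alpha_n-q^{n-1}\alpha_{n+1}$.
\end{lemma}

\begin{proof}
Shifting the index in Equation \eqref{functional} gives $\cL[f(x)]=q\cL[(1+x^4)f(qx)]$. The polynomial
\[
R(x)=\frac{(1+x^4)P_{n-1}(qx)-P_{n-1}(x)}{x}
\]
has leading term $q^{n-1}x^{n+2}$ and the parity of $n$. If $m\ge0$ and $m\equiv n$, then $f=x^{m-1}P_{n-1}$ is a polynomial, and so
\[
\cL[x^mR]=(q^{-m}-1)\,\cL[x^{m-1}P_{n-1}].
\]
This is zero for $m<n$ and equals $(q^{-n}-1)\gamma_{n-1}$ for $m=n$. Thus
\[
R=q^{n-1}P_{n+2}+(q^{-n}-1)\alpha_n^{-1}P_n.
\]
Now substitute $P_{n+2}=(x^2-\alpha_{n+1})P_n-\alpha_nxP_{n-1}$.
\end{proof}

\begin{lemma}\label{identify lemma}
We have $f_0=K_0\,a$ and $f_1=q^{-1/4}K_1\,b$.
\end{lemma}

\begin{proof}
In terms of $Q_n$, Equation \eqref{structure} reads
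\[
(1+z^4)Q_{n-1}(qz)=(1-y_nz^2)Q_{n-1}(z)+z\bigl(\pm q^{(2n-1)/4}z^2+\kappa_n\bigr)Q_n(z)
\]
for some constants $\kappa_n$. Let $n\to\infty$ along either parity, using Lemmas \ref{norm lemma} and \ref{near lemma}. Since $|f_\epsilon(i)|=f_\epsilon^*(1)\ne0$, evaluation at $z=i$ shows that $\kappa_n$ converges along that parity. Put $\hat a=f_0/u_0$ and $\hat b=q^{1/4}f_1/u_1$, so that $\hat a(0)=\hat b'(0)=1$. For some constants $\kappa,\kappa'$ we obtain
\begin{align*}
(1+z^4)\,\hat a(qz)&=(1-z^2)\,\hat a(z)+\kappa z\,\hat b(z),\\
(1+z^4)\,\hat b(qz)&=(1-z^2)\,\hat b(z)+\kappa' z\,\hat a(z).
\end{align*}
The coefficient of $z$ in the second equation gives $\kappa'=q-1$. Both left sides vanish at $z=\zeta$. Also $\hat a(\zeta)\ne0$ by Hurwitz's theorem, because the zeros of $Q_n$ are real. So the determinant $(1-i)^2-i\kappa\kappa'$ is zero, and $\kappa=2/(1-q)$.

It follows that $\hat E=\hat a+i\sqrt2\,\hat b/(1-q)$ satisfies
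\[
(1+z^4)\hat E(qz)=(1-i\sqrt2z-z^2)\hat E(z),
\]
that is, $\hat E(z)=(1+i\sqrt2z-z^2)\hat E(qz)$. As $\hat E(0)=1$, iteration gives $\hat E=E$. Hence $\hat a=a$ and $\hat b=b$.

It remains to evaluate $u_0$ and $u_1$. Write the coefficient of $z^k$ in $E$ as $i^kq^{\tau_k}E_k$. By what we have just shown,
\[
E_k=\frac{u_k}{u_0}\quad(k\text{ even}),\qquad E_k=\frac{\sqrt2\,q^{1/4}u_k}{(1-q)u_1}\quad(k\text{ odd}).
\]
On the other hand, expanding both factors of $E$ by Equation \eqref{euler} gives
\[
E_k=\sum_{|l|\le k,\ l\equiv k}v_{(k-l)/2}\,v_{(k+l)/2}\,q^{l^2/4}\zeta^l.
\]
By dominated convergence this tends to $v_\infty^2\sigma_\epsilon$ as $k\to\infty$ with $k\equiv\epsilon$, where $\sigma_\epsilon=\sum_{l\equiv\epsilon}q^{l^2/4}\zeta^l$. Equation \eqref{jacobi} in base $q^2$, with $x=-iq$ and with $x=-i$, gives
\[
\sigma_0=(q^2;q^2)_\infty(-q^2;q^4)_\infty,\qquad
\sigma_1=\sqrt2\,q^{1/4}(q^2;q^2)_\infty(-q^4;q^4)_\infty.
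\]
Since $u_k\to v_\infty$, we conclude that $u_0=K_0$ and $u_1=K_1$.
\end{proof}

\section{Far-field asymptotics}\label{far section}
In the far field the limiting coefficients $v_j$ are already explicit, and only the summation is needed.

\begin{lemma}\label{far lemma}
For all $n\ge0$ and $z\ne0$, with $t=zq^{n/2}$,
\[
|z^{-n}P_n(z)-a_\infty(t)|\le C|z|^{-1}a_\infty^*(t).
\]
\end{lemma}

\begin{proof}
By Equation \eqref{coefficients},
\[
z^{-n}P_n(z)-a_\infty(t)=\sum_{j\ge1}(-1)^jq^{j(j+1)}(p_{n-2j,j}-v_j)\,t^{-2j}.
\]
Let $T_j=q^{j(j+1)}|t|^{-2j}$. By Equation \eqref{v estimate}, the modulus of this sum is at most
\[
Cq^{n/2}\sum_{j\ge1}q^{-j}T_j=\frac{Cq^{n/2}}{|t|}\sum_{j\ge1}\sqrt{T_jT_{j-1}}\le\frac{C}{|z|}\sum_{j\ge0}T_j.
\]
The last sum is at most $a_\infty^*(t)$, because $v_j\ge1$.
\end{proof}

\section{Proofs of main theorems}\label{proof section}
To pass to relative errors we must compare $f^*$ with $|f|$. Let
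\[
\theta(z)=\sum_{m\in\mathbb{Z}}(-1)^mq^{m(m-1)}z^{2m}=(q^2,z^2,q^2z^{-2};q^2)_\infty.
\]

\begin{lemma}\label{zero lemma}
Let $f(z)=\sum_{m\ge0}(-1)^m\beta_mq^{m(m-1)}z^{2m}$, where $\beta_m>0$ and $\beta_m\to\beta\in(0,\infty)$. For each $\delta>0$, the quotient $f^*/|f|$ is bounded on the set $\Omega$ of points $z$ such that $|z-\xi|\ge\delta|\xi|$ for all zeros $\xi$ of $f$.
\end{lemma}

\begin{proof}
By dominated convergence, as $l\to\infty$,
\begin{equation}\label{theta limit}
F_l(s):=(-1)^lq^{l(l+1)}s^{-2l}f(q^{-l}s)=\sum_{m\ge-l}(-1)^m\beta_{m+l}\,q^{m(m-1)}s^{2m}\to\beta\theta(s),
\end{equation}
locally uniformly for $s\ne0$. Suppose that $z_\nu\in\Omega$ and $f(z_\nu)/f^*(z_\nu)\to0$. The set $\Omega$ is closed and contains no zero of $f$, so $z_\nu\to\infty$. Write $z_\nu=q^{-l_\nu}s_\nu$ with $q<|s_\nu|\le1$, and pass to a subsequence with $s_\nu\to s$. Since $f^*(z)=f(i|z|)$, Equation \eqref{theta limit} gives
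\[
|f(z_\nu)|/f^*(z_\nu)\to|\theta(s)|/\theta(i|s|).
\]
Thus $\theta(s)=0$. By Hurwitz's theorem, $F_{l_\nu}$ has zeros $s_\nu'\to s$. Then $\xi_\nu=q^{-l_\nu}s_\nu'$ are zeros of $f$ with $z_\nu/\xi_\nu\to1$, contrary to $z_\nu\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Let $n=2N$. Then $\tau_n=N(N-1)$ and $\tau_{n-1}+\frac14=(N-1)^2$. If $|z|\le q^{-n/4}$, then $q^{n/2}(1+|z|)\le2q^{n/4}$, and Lemmas \ref{near lemma} and \ref{identify lemma} give
\begin{align*}
P_n(z)&=(-1)^Nq^{-N(N-1)}\bigl(K_0a(z)+O(q^{n/4})a^*(z)\bigr),\\
P_{n-1}(z)&=(-1)^{N-1}q^{-(N-1)^2}\bigl(K_1b(z)+O(q^{n/4})b^*(z)\bigr).
\end{align*}
If $|z|>q^{-n/4}$, then Lemma \ref{far lemma}, applied in degrees $n$ and $n-1$, gives
\begin{align*}
P_n(z)&=z^n\bigl(a_\infty(t)+O(q^{n/4})a_\infty^*(t)\bigr),\\
P_{n-1}(z)&=q^Nz^n\bigl(b_\infty(t)+O(q^{n/4})b_\infty^*(t)\bigr).
\end{align*}
The two formulas for $P_{n-1}$ take the stated form because, by Lemma \ref{norm lemma},
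\begin{align*}
q^{-(N-1)^2}&=q^{N(N-1)}\gamma_{n-1}\bigl(A^{-1}+O(q^N)\bigr),\\
q^N&=q^{n(N-1)}\gamma_{n-1}\bigl(qA^{-1}+O(q^N)\bigr).
\end{align*}

For the last assertion, we express each limit function through a series $f$ as in Lemma \ref{zero lemma}:
\begin{equation}\label{four forms}
\begin{aligned}
a(z)&=f(z),&\beta_m&=u_{2m}/K_0,\\
b(z)&=zf(q^{1/2}z),&\beta_m&=u_{2m+1}/K_1,\\
a_\infty(t)&=f(q/t),&\beta_m&=v_m,\\
b_\infty(t)&=t^{-1}f(q^{3/2}/t),\qquad&\beta_m&=v_m.
\end{aligned}
\end{equation}
The separation condition is unchanged by scaling, and inversion replaces $\delta$ by $\delta/(1+\delta)$ at worst. So Lemma \ref{zero lemma} applies in all four cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
This is Lemma \ref{norm lemma}, since $\alpha_n=q^{1-n}y_n$.
\end{proof}

\begin{remark}\label{zero remark}
A relative error cannot hold at every point. By Equation \eqref{theta limit} and Hurwitz's theorem, $a$ has a zero $\xi\ne0$. A relative estimate at $\xi$ would force $P_n(\xi)=P_{n+2}(\xi)=0$ for large even $n$. Equation \eqref{recurrence} would then give $P_{n+1}(\xi)=0$ and, run backwards, $P_0(\xi)=0$.
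\end{remark}

\section{Recurrence coefficients on shifted lattices}\label{shift section}
We now allow any $q<c\le1$ and suppress the superscript $(c)$. Equations \eqref{pascal} and \eqref{structure} remain valid.

\begin{lemma}\label{painleve lemma}
Let $d_n=1-y_ny_{n+1}$. For $n\ge1$,
\begin{equation}\label{factored}
d_{n-1}d_n=q^n(1+y_n^2).
\end{equation}
This is equivalent to Equation \eqref{painleve}.
\end{lemma}

\begin{proof}
Note that $1+\alpha_nr_n=q^{-n}d_n$. Setting $z=\zeta$ in Equation \eqref{structure}, and then using Equation \eqref{recurrence}, we find
\begin{align*}
(1-iy_n)P_{n-1}(\zeta)&=-\zeta(iq^{n-1}+r_n)P_n(\zeta),\\
(1-iy_n)P_{n+1}(\zeta)&=\zeta q^{-n}d_nP_n(\zeta).
\end{align*}
The second equation also holds for $n=0$. Multiply the first equation at $n$ by the second at $n-1$, and cancel $P_{n-1}(\zeta)P_n(\zeta)\ne0$. The imaginary part of the result is $y_n+y_{n-1}=q^{1-n}r_nd_{n-1}$. Multiplying by $y_n$ gives
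\[
y_n^2+1-d_{n-1}=(q^{-n}d_n-1)d_{n-1},
\]
which is Equation \eqref{factored}. When expanded, it reads
\[
y_n(y_{n+1}+q^ny_n+y_{n-1}-y_{n+1}y_ny_{n-1})=1-q^n,
\]
and this is Equation \eqref{painleve} multiplied by $q^{2n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
Each sequence is positive and solves Equation \eqref{painleve} by Lemma \ref{painleve lemma}. By Lemma \ref{moment lemma},
\[
\alpha_1^{(c)}=\frac{M_1(c)\rho_1}{M_0(c)\rho_0}
\]
is a continuous non-constant function of $c$, so it takes infinitely many values. The same lemma shows that $\cL_{q^{1/2}}$ is a multiple of $\cL_1$, so these two functionals have the same recurrence coefficients.

Suppose that $y_n$ converges. By Equation \eqref{factored} the limit is $1$. Let $Y=\sup_ny_n$. Induction in Equation \eqref{pascal} gives $0\le p_{k,j}\le Y^jv_j$. Moreover $p_{k,j}\to v_j$ as $k\to\infty$ for each $j$. Indeed, this is trivial for $j=0$. If it holds for $j-1$, then the finite number $\ell=\limsup_k|p_{k,j}-v_j|$ satisfies $\ell\le q^j\ell$ by Equations \eqref{pascal} and \eqref{v relation}, so $\ell=0$.

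For odd $n\ge3$, Lemma \ref{moment lemma} and Equation \eqref{exponent} with $m=1$ turn the relation $\cL_c[x^{n-2}P_n]=0$ into
\[
\sum_{0\le j\le n/2}(-1)^jq^{\binom j2}p_{n-2j,j}\,M_j(c)\,\rho_{n-1-j}=0.
\]
Let $n\to\infty$. Dominated convergence and Equation \eqref{euler} give
\[
\frac{M_0(c)+M_1(c)}{2}\,(1;q)_\infty+\frac{M_0(c)-M_1(c)}{2}\,(-1;q)_\infty=0.
\]
As $(1;q)_\infty=0$, we get $M_0(c)=M_1(c)$, so $c\in\{1,q^{1/2}\}$.

Finally, if $|\alpha_n^{(c)}-\alpha_n^{(1)}|$ were at most a constant times $|q^{1-n}-\alpha_n^{(1)}|$ for large $n$, then Theorem \ref{main 2} would give $y_n^{(c)}\to1$. We have just excluded this for all other $c$.
\end{proof}

\section{Conclusion}
The asymptotics of the discrete $q$-Freud II polynomials follow from the comparison \eqref{sandwich} and the positive recurrence \eqref{pascal}. The near and far fields correspond to the limits $j\to\infty$ and $k\to\infty$ of the single array $p_{k,j}$. The errors in Lemmas \ref{near lemma} and \ref{far lemma} have orders $q^{n/2}(1+|z|)$ and $|z|^{-1}$. They balance at $|z|=q^{-n/4}$, and improve to $O(q^{n/2})$ for fixed $z$ and fixed $t$ respectively.

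The special role of $c=1$ and $c=q^{1/2}$ comes from the equality $M_0(c)=M_1(c)$. On other lattices the moments carry a factor of period two, and $S_n$ is no longer orthogonal for $\cM_c$. We have not determined the asymptotics of the polynomials in that case.

\appendix

\section{Comparison with the Riemann-Hilbert formulation}\label{appendix}
We verify that Theorem \ref{main 1} has the same functions, constants and error bounds as \cite[Theorem 1.5]{JL}. Only definitions are taken from that paper.

There, $a$ and $b$ are the even and odd entire solutions, with $a(0)=b'(0)=1$, of
\begin{equation}\label{near equation}
U(q^{-2}z)+(1+q^{-1})(q^{-3}z^2-1)U(q^{-1}z)+q^{-1}(1+q^{-4}z^4)U(z)=0.
\end{equation}
The functions $a_\infty=1+\cdots$ and $b_\infty=t^{-1}+\cdots$ are the even and odd series in $1/t$ which solve
\begin{equation}\label{far equation}
q^7t^{-4}U(q^{-2}t)-\bigl(q^{-\epsilon}-q^2(1+q)t^{-2}\bigr)U(q^{-1}t)+U(t)=0
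\end{equation}
for $\epsilon=0$ and $\epsilon=1$ respectively. In each case the equation determines the series from its leading term.

\begin{lemma}
The functions in Definition \ref{limit def} are these solutions.
\end{lemma}

\begin{proof}
Let $\chi(x)=1+i\sqrt2x-x^2$ and $x=z/q$. Then $E(q^{-1}z)=\chi(x)E(z)$ and $1+x^4=\chi(x)\chi(-x)$. So Equation \eqref{near equation} for $E$ reduces to the identity
\[
\chi(x/q)+(1+q^{-1})(q^{-1}x^2-1)+q^{-1}\chi(-x)=0.
\]
The equation has even coefficients, so $a$ and $b$ also solve it. They are correctly normalised because $E(0)=1$ and $E'(0)=i\sqrt2/(1-q)$.

For $U=a_\infty$ and $\epsilon=0$, the coefficient of $t^{-2j}$ in Equation \eqref{far equation} is
\[
(-1)^jq^{j(j+1)}v_j(1-q^j)\bigl[q(1-q^{j-1})-(1+q)+(1+q^j)\bigr]=0.
\]
Replacing $t$ by $q^{-1/2}t$ gives the equation for $b_\infty$.
\end{proof}

We turn to the constants. Let
\[
g(z)=\frac{\theta(z)}{(q^2;q^2)_\infty},\qquad h_q(z)=\sum_{k\in\mathbb{Z}}\frac{2zq^k}{z^2-q^{2k}}=h_q(qz).
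\]
In \cite[Sections 4 and 5]{JL} the constants are defined by
\begin{align*}
a/g&=\eta_1h_q\varphi_{odd}+\eta_2\varphi_{even},&\phi_{even}&=gw(\lambda_3h_qb+\lambda_4a),\\
a_\infty/g&=\mu_1h_q\Psi_{odd}+\mu_2\Psi_{even},&b_\infty/g&=\mu_3\varPsi_{odd}+\mu_4h_q\varPsi_{even}.
\end{align*}
Here $\varphi$ and $\phi$ are analytic at infinity, $\Psi$ and $\varPsi$ are analytic at zero, and the even ones have constant term $1$. Further, $\cH=(\omega g^2h_q^2)(q)$, and $c_\varPsi$ (also written $c_\Psi$) is the limit of $\varPsi_{even}/g$ at infinity, away from its poles. The function $\varPsi_{even}$ solves
\[
qU(q^{-2}t)+(q^{-3}t^2-1-q)U(q^{-1}t)+U(t)=0,
\]
so comparing coefficients gives $\varPsi_{even}(t)=\sum_{m\ge0}(-1)^mv_{2m}q^{m(m-1)}t^{2m}$.

\begin{lemma}
The constants of \cite[Theorem 1.5]{JL} are
\[
\frac{\mu_2}{\eta_2}=K_0,\qquad\frac{\lambda_3}{c_\varPsi}=-\frac{K_1}{A},\qquad\frac{1}{\mu_4\cH c_\varPsi}=\frac qA.
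\]
\end{lemma}

\begin{proof}
Write $G=(q^2;q^2)_\infty$ and $\Pi=(-q;q)_\infty=Gv_\infty$. The rescaling in Equation \eqref{theta limit} leaves $\theta$ unchanged. Hence, for $f$ as in Lemma \ref{zero lemma},
\begin{equation}\label{ratio limit}
f(q^{-l}s)/\theta(q^{-l}s)\to\beta\qquad(l\to\infty,\ \theta(s)\ne0).
\end{equation}
Take limits along $iq^{\pm l}$, where $h_q$ is constant. Using Equation \eqref{four forms} and $\theta(q/t)=\theta(t)$, we get
\[
\eta_2=\Pi/K_0,\qquad\mu_2=c_\varPsi=\Pi.
\]

The function $gh_q$ is odd, is analytic for $z\ne0$, and satisfies $U(qz)=-z^{-2}U(z)$. These properties fix its Laurent series up to a factor, so $gh_q=\Lambda\vartheta$, where $\vartheta(z)=z\theta(q^{1/2}z)$ and $\Lambda$ is a constant. At $z=1$ we have $gh_q=-2G^2$ and $\vartheta=1/(\Pi v_\infty)$. Also, $\omega g^2h_q^2$ is invariant under $z\mapsto qz$. Therefore
\[
\cH=4G^4\omega(1)=2AG^2,\qquad\Lambda=-\cH\Pi v_\infty/A.
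\]
Since $t^{-1}\theta(q^{3/2}/t)=-\vartheta(t)/q$, Equations \eqref{four forms} and \eqref{ratio limit} give
\[
\mu_4=\lim_{l\to\infty}\frac{b_\infty(iq^l)}{\Lambda\vartheta(iq^l)}=-\frac{v_\infty}{q\Lambda}=\frac{A}{q\cH\Pi}.
\]
Finally, $g(q^{-l})=0$ and $w(q^{-l})/\omega(q^{-l})\to1$, so
\[
\frac1{\lambda_3}=\lim_{l\to\infty}(wgh_qb)(q^{-l})=\cH\lim_{l\to\infty}\frac{b(q^{-l})}{\Lambda\vartheta(q^{-l})}=\frac{\cH v_\infty}{\Lambda K_1}=-\frac{A}{K_1\Pi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{pair lemma}
We have $a^*+b^*\le C(|a|+|b|)$ on $\mathbb{C}$, and $a_\infty^*+b_\infty^*\le C(|a_\infty|+|b_\infty|)$ on $\mathbb{C}\setminus\{0\}$.
\end{lemma}

\begin{proof}
The zeros of $E$ lie in the open upper half-plane. So $E(z)$ and $E(-z)$ have no common zero, and neither do $a$ and $b$. A common zero of $a_\infty$ and $b_\infty$ would give $A_q(x)=A_q(qx)=0$ for some $x\ne0$. The identity $A_q(x)=A_q(qx)-qxA_q(q^2x)$, which is immediate from the series, would then give $A_q(q^mx)=0$ for all $m\ge0$. This contradicts $A_q(0)=1$.

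By Equation \eqref{four forms}, up to constant factors each pair has the form $f(z)$, $z\tilde f(q^{1/2}z)$, with $f,\tilde f$ as in Lemma \ref{zero lemma} and with $z=q/t$ for the second pair. The quotient of the two sides of each inequality is thus continuous for $z\in\mathbb{C}$. Put $z=q^{-l}s$ with $q\le|s|\le1$. By Equation \eqref{theta limit} the quotient remains bounded as $l\to\infty$, because $\theta(s)$ and $\theta(q^{1/2}s)$ have no common zero.
\end{proof}

\end{document}
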